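\documentclass[onecolumn,aps,pre,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\title{Exact macroscopic equations for the adiabatic piston at any mass ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The adiabatic piston is studied between two finite gases that return
instantly to equilibrium. The macroscopic equations available for this
system are formal expansions in the ratio $m/M$ of the molecular mass to
the piston mass. We derive two closed ordinary differential equations that
are exact in $m/M$ and need no closure. We prove that the system with $N$
molecules per side follows them within $N^{-1/2+\delta}$ for polynomially
long times, and that all their solutions reach thermal equilibrium. For
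equal initial pressures the limit $N\to\infty$ is uniform in the piston
mass. Near equilibrium, and for every mass ratio, we prove that the piston
drifts toward the hotter gas, determine its thermal conductance within
$10\%$, and bound the relaxation rates from both sides. We also explain why
the first order equations of Cencini, Palatella, Pigolotti and Vulpiani
[\textit{Phys. Rev. E}~\textbf{76}, 051103 (2007)] relax too slowly: their
heat flux is too small by a factor $1-\pi/4$.
\end{abstract}

\pacs{05.40.-a, 05.70.Ln}
\maketitle

\section{Introduction}

In the \textit{adiabatic piston} problem~\cite{callen,feynman,lieb}, a closed
cylinder of length $L$ holds two samples of a perfect gas, each made of $N$
molecules of mass $m$. They are separated by a frictionless wall of mass $M$
without internal structure. The wall is released from rest, and one asks how
its position and the two temperatures evolve. Thermostatics only requires the
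pressures to become equal. Feynman pointed out that the velocity fluctuations
of the wall carry heat, so that the temperatures should eventually become
equal too.

Quantitative theories of this process assume a heavy piston. Equations for
the first, mechanical, stage were given in
Refs.~\cite{crosignani,lesne1}. For the second, Brownian, stage, Munakata and
Ogawa~\cite{munakata} expanded the master equation in the mass ratio, and
Gruber, Pache and Lesne~\cite{lesne} obtained an explicit relaxation law at
first order in $m/M$ under closure assumptions.

More is known for two infinite gases with fixed temperatures. At equal
pressures the piston drifts toward the hotter one. This was found for
$M=m$~\cite{piasecki} and at leading order for
$M\gg m$~\cite{gruberpiasecki}, and was later interpreted as a deficit of
momentum transfer~\cite{fruleux}. Meurs, Van den Broeck and
Garcia~\cite{meurs} computed two further terms of the formal series for the
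drift. Itami and Sasa~\cite{itami} identified the local detailed balance of
the model, expressed the Onsager coefficients through correlation functions,
and evaluated the drift perturbatively. To our knowledge, the sign of the
drift has not been established for a general mass ratio, even in linear
response.

Rigorous results on Hamiltonian models concern a heavy piston, either on the
mechanical time scale~\cite{sinai,wright} or between infinite gases with a
velocity cutoff~\cite{chernov}. Other works describe the gases by partial
differential equations. They include a long time analysis of the
Navier--Stokes--Fourier system~\cite{feireisl}, an $H$-theorem under
generalized molecular chaos~\cite{khalil}, and a near equilibrium theory of a
free boundary Boltzmann problem~\cite{duan}.

Our starting point is the \textit{randomized gas} of Cencini, Palatella,
Pigolotti and Vulpiani~\cite{cppv}, in which each gas is always uniform and
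Maxwellian. Taking the piston velocity to be Gaussian, those authors derived
five equations at first order in $m/M$. The equations matched their
simulations in the mechanical stage but relaxed too slowly in the Brownian
one. Deleting certain terms restored the agreement, but doubled the
equilibrium temperature of the piston. They left this unexplained and
suggested that a resummation of higher orders might be needed.

Here we treat the randomized gas without expanding in $m/M$. We obtain closed
equations for every mass ratio and prove that they govern the process
(Theorem~1). We then control their coefficients near equilibrium, again for
every mass ratio (Theorem~2). The key observation is that, in a suitably
signed Hermite basis, all off-diagonal elements of the collision matrix are
negative. This fixes the direction of the drift. The discrepancy of
Ref.~\cite{cppv} turns out to come from one missing first order term, rather
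than from higher orders.

Section~\ref{sec:der} derives the equations and proves the limit theorem.
Section~\ref{sec:coef} evaluates the transport coefficients.
Section~\ref{sec:comp} compares the results with perturbation theory, and
Section~\ref{sec:concl} states what remains open.

\section{Derivation of the exact equations}
\label{sec:der}

At fixed $M$ the piston forgets its velocity after a finite number of
collisions, whereas order $N$ collisions are needed to change a temperature.
The gases therefore see the piston in a stationary, non-Gaussian state. We
keep this state in full. Throughout, $k_B=m=L=1$, and $c,C$ denote positive
constants that may change from line to line.

\subsection{Collision rule and macroscopic equations}

The gases are described by
$z=(x,T_l,T_r)\in\mathcal{O}=(0,1)\times(0,\infty)^2$, where $x$ is the
piston position. Their densities and pressures, divided by $N$, are
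$n_l=1/x$, $n_r=1/(1-x)$ and $p_i=n_iT_i$, with $i=l,r$. The piston has
velocity $V$ and energy $K=MV^2/2$. Put $\ep=1/(M+1)$. A collision with a
molecule of velocity $v$, with $w=v-V$, gives
\begin{equation}
V'=V+2\ep w,\qquad v'=v-2(1-\ep)w,\qquad
\Delta K=2(1-\ep)\,w\,(V+\ep w).
\label{coll}
\end{equation}
The map $(V,v)\mapsto(V',v')$ is an involution. It preserves $\dd V\dd v$ and
$K+v^2/2$, and reverses $w$.

Let $f_i$ be the Maxwellian density at temperature $T_i$, and $\E_i$ the
average over $v$ with this density. Let $w_l=\max(w,0)$ and
$w_r=\max(-w,0)$. The model is the following Markov process $(z_N,V)$.
Between collisions $\dot x=V$. Collisions on side $i$ occur at rate
$Nn_iw_if_i(v)\dd v$, and replace $V$ by $V'$ and $T_i$ by
$T_i-2\Delta K/N$. This expresses the hypothesis of Ref.~\cite{cppv} that the
gases are in equilibrium at all times. (The simulations there redraw the
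gases only at collisions, which adds $1/N$ corrections to the law of the
waiting time.) We start from $V=0$ and $z=z_0$, and set
$2T_0=T_l(0)+T_r(0)$. Energy conservation reads
\begin{equation}
T_l+T_r+2K/N=2T_0 .
\label{energy}
\end{equation}
The process is stopped if it leaves $\mathcal{O}$. In the estimates below
this counts as a deviation.

If $z$ is frozen, $V$ has generator $N\cL$, where
\begin{equation}
\cL=\cL_l+\cL_r,\qquad \cL_ih(V)=n_i\,\E_i\big[w_i\,(h(V')-h(V))\big].
\end{equation}
We write $\nu_i=n_i\E_iw_i$, $\nu=\nu_l+\nu_r$ and $j_i=\cL_iK$. We show
below that $\cL$ has a unique stationary density $P_z$ with finite moments.
Denote its averages by $\langle\cdot\rangle_z$ and define
\begin{equation}
u(z)=\langle V\rangle_z,\qquad J(z)=\langle j_l\rangle_z=-\langle j_r\rangle_z .
\end{equation}
The macroscopic equations are
\begin{equation}
\frac{\dd x}{\dd t}=u(z),\qquad \frac{\dd T_l}{\dd t}=-2J(z),\qquad
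T_r=2T_0-T_l .
\label{ode}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \textit{Let $z(t)$ solve (\ref{ode})
with $z(0)=z_0\in\mathcal{O}$.}

\textit{(a) For every $M>0$, $z(t)$ exists for all $t\ge0$ and converges
exponentially to $z_{\rm eq}=(1/2,T_0,T_0)$. There $P_z$ is Maxwellian, with
$M\langle V^2\rangle=T_0$.}

\textit{(b) For every $M,\delta,b>0$ there is a constant $C$ such that, for
all $N$,}
\begin{equation}
{\rm Prob}\Big(\sup_{t\le N^b}|z_N(t)-z(t)|>N^{-1/2+\delta}\Big)\le CN^{-b}.
\end{equation}

\textit{(c) If $p_l=p_r$ at $t=0$, then for every $\delta,s_0,M_0>0$,}
\begin{equation}
\lim_{N\to\infty}\ \sup_{M\ge M_0}\
{\rm Prob}\Big(\sup_{t\le Ms_0}|z_N(t)-z(t)|>\delta\Big)=0 .
\end{equation}

The Brownian stage lasts a time of order $M$. Part (c) thus covers it for
every value of $R=Nm/M$, including the limit at fixed $R$ taken in
Ref.~\cite{cppv}. The proof occupies the rest of this section.

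\subsection{The piston between frozen gases}
\label{sec:frozen}

All bounds in this subsection are uniform for $(z,M)$ in compact subsets of
$\mathcal{O}\times(0,\infty)$. We have $c(1+|V|)\le\nu\le C(1+|V|)$. The
velocities after successive collisions form a Markov chain with kernel
\begin{equation}
\Pi h(V)=h+\frac{\cL h}{\nu}=\int\dd v\,\omega(v|V)\,h\big((1-2\ep)V+2\ep v\big),
\qquad \omega=\frac1\nu\sum_in_iw_if_i .
\end{equation}
The function $\omega$ and each of its $z$-derivatives are bounded by
$Ce^{-cv^2}$, uniformly in $V$. Hence $\Pi$ depends smoothly on $z$ as a
bounded operator on the space $X_k$ with norm $\sup|h|/(1+|V|^k)$, for any
$k\ge2$. Since $|1-2\ep|<1$, we also have
\begin{equation}
\Pi|V|^k\le\theta|V|^k+C\qquad\text{for some }\theta<1 .
\label{lyap}
\end{equation}
Finally, for any $A$, the density of $V'$ on $[A+1,A+2]$ is bounded below
uniformly in $|V|\le A$.

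Harris' theorem~\cite{hairer} states that a kernel with these last two
properties has a unique invariant probability $\varpi$, that
$\varpi(|V|^k)<\infty$, and that $\Pi^j\to\varpi$ geometrically in the
operator norm of $X_k$. Its constants depend only on those in the two
properties. Then $P_z\propto\varpi/\nu$. The jump rate density from $V$ to
$V'$ is positive for $V'\ne V$ and at most $C(1+|V|)$. So $P_z$ is a positive
bounded density with all moments finite.

Consider the map $(h,a)\mapsto\big((1-\Pi)h+a/\nu,\ h(0)\big)$ on
$X_k\times\mathbb{R}$. It has a bounded inverse: averaging with $\varpi$
determines $a$, and the series $\sum_j\Pi^j$ then determines $h$. The map is
smooth in $z$, hence so is its inverse. Apply the inverse to $(g/\nu,0)$,
where $g$ is a polynomial in $V$ or one of the $j_i$. We find that
$\langle g\rangle_z$ is smooth in $z$ and that
\begin{equation}
\cL\chi=\langle g\rangle_z-g
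\label{poisson}
\end{equation}
has a solution $\chi$ of polynomial growth. For $g=V,j_l,j_r$ we may take
$k=2$, so that $|\chi|+|\nabla_z\chi|\le C(1+V^2)$. The same argument shows
that $P_z$ is smooth in $z$ as a functional on each $X_k$.

\subsection{Entropy production}

The entropy of the gases, divided by $N$, is
$S=\ln[x(1-x)]+\frac12\ln(T_lT_r)$. The next identity is a form of the local
detailed balance of Ref.~\cite{itami}. With $\mu_i=P_z(V)f_i(v)$ and
$\mu_i'=P_z(V')f_i(v')$, solutions of (\ref{ode}) satisfy
\begin{equation}
\frac{\dd S}{\dd t}=(n_l-n_r)u+\Big(\frac1{T_r}-\frac1{T_l}\Big)J
=\sum_in_i\iint\dd V\dd v\;w_i\Big[\mu_i\ln\frac{\mu_i}{\mu_i'}-\mu_i+\mu_i'\Big].
\label{H}
\end{equation}
To check it, write
$\ln(\mu_i/\mu_i')=\ln P_z(V)-\ln P_z(V')-\Delta K/T_i$. The terms with
$\ln P_z$ are integrable, because $P_z$ is bounded and has finite moments,
and they cancel by stationarity. The terms with $\Delta K$ give
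$J/T_r-J/T_l$. By the involution, $\mu_i'-\mu_i$ contributes
$n_l\iint(w_r-w_l)\mu_l=n_lu$ on the left, and likewise $-n_ru$ on the right.

The integrand in (\ref{H}) is nonnegative. If the sum vanishes, then
$\mu_i=\mu_i'$ almost everywhere on a half plane, and by the involution on
the whole plane. So $P_ze^{K/T_i}$ is constant for both $i$. This forces
$T_l=T_r$ and a Maxwellian $P_z$, and then $\langle\cL V\rangle_z=0$ gives
$n_l=n_r$. Conversely, at $z_{\rm eq}$ the involution shows that $\cL$ is
symmetric with respect to the Maxwellian, and $u=J=0$.

On the plane $T_l+T_r=2T_0$ the function $S$ is strictly concave, is maximal
at $z_{\rm eq}$, and tends to $-\infty$ at the boundary. The set
\begin{equation}
\mathcal{S}=\{z:\ T_l+T_r=2T_0,\ S(z)\ge S(z_0)-1\}
\end{equation}
is therefore compact, convex and invariant. Outside any neighborhood of
$z_{\rm eq}$ in $\mathcal{S}$, $\dd S/\dd t$ has a positive lower bound.
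Hence all solutions in $\mathcal{S}$ converge to $z_{\rm eq}$, uniformly.

\subsection{Linear response}
\label{sec:lin}

Here and in Section~\ref{sec:coef} we rescale so that $T_0=1$. The index $0$
on $\cL$ and on averages refers to $z_{\rm eq}$, where $n_i=p_i=2$. In these
two places $\E$ averages over the independent standard Gaussians
$y=\sqrt M\,V$ and $v$, and $\E_v$ over $v$ alone, whose density is $f$.

Put $\delta p=p_l-p_r$ and $\delta T=T_l-T_r$. To first order,
\begin{equation}
n_{l,r}f_{l,r}=2f\,(1\pm\psi),\qquad
\psi(v)=\tfrac14(\delta p-2\delta T)+\tfrac14\delta T\,(v^2-1).
\end{equation}
Let $\phi$ be an odd polynomial and $h$ the odd solution of $-\cL_0h=\phi$.
Stationarity gives $\langle\phi\rangle_z=\langle(\cL-\cL_0)h\rangle_z$. By
the smoothness proved above, up to second order terms,
\begin{equation}
\langle\phi\rangle_z=2\E\big[w\psi(v)(h(V')-h(V))\big]
=-2\E\big[w(\psi(v)+\psi(v'))h(V)\big]
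=\big\langle h\,(\delta p\,V+\delta T\,j_q)\big\rangle_0 .
\label{resp}
\end{equation}
We used $\psi(v')=\psi(v)-\delta T\,\Delta K/2$ and defined
$j_q=\E_v[w\Delta K]-2V$. Similarly
$(j_l-j_r)/2=\E_v[(w+|w|\psi)\Delta K]$, so the heat flux $q=J-2u$ is
\begin{equation}
q=\langle j_q\rangle_z+\tfrac14\delta T\;\E\big[|w|\Delta K^2\big].
\label{heat}
\end{equation}

For odd $k$ let $e_k=(-1)^{(k-1)/2}He_k(y)$, where $He_k$ are the monic
Hermite polynomials orthogonal for the standard Gaussian. Thus $e_1=y$ and
$e_3=3y-y^3$. From (\ref{coll}),
$\E_v[w\Delta K]=2(1-\ep)[(1-3\ep)V+(1-\ep)V^3]$, that is,
\begin{equation}
j_q=-\frac{2\ep}{\sqrt M}\,\big[e_1+(1-\ep)e_3\big].
\label{jq}
\end{equation}
Rotate $(y,v)$ to independent standard Gaussians $(\xi,\eta)$, with
$\eta=\sqrt{1-\ep}\,w$. Then
\begin{equation}
y=\sqrt{1-\ep}\,\xi-\sqrt\ep\,\eta,\qquad y'=\sqrt{1-\ep}\,\xi+\sqrt\ep\,\eta,
\qquad \Delta K=2\sqrt{\ep(1-\ep)}\,\xi\eta .
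\end{equation}
Write $h_o=[h(y')-h(y)]/2$ for the part of $h(y')$ that is odd in $\eta$.
Using $\E|\eta|^3=2\E|\eta|=2\sqrt{2/\pi}$, we obtain
\begin{equation}
-\langle g\,\cL_0h\rangle_0=\gamma\,\cB(g,h),\qquad
\cB(g,h)=\frac{\E[\,|\eta|\,g_oh_o]}{\ep\,\E|\eta|^3},\qquad
\gamma=\frac{8\sqrt{2/\pi}}{\sqrt{M(M+1)}},
\label{form}
\end{equation}
and $\E[|w|\Delta K^2]=\gamma(1-\ep)$. Define
\begin{equation}
r_{kl}=\gamma\langle e_k(-\cL_0)^{-1}e_l\rangle_0,\qquad
\rho_1=r_{11}+(1-\ep)r_{13},\qquad
\rho_2=r_{11}+2(1-\ep)r_{13}+(1-\ep)^2r_{33}.
\end{equation}
Since $M\gamma^2=128\ep/\pi$, Eqs.~(\ref{resp})--(\ref{jq}) give
$(u,q)^{\sf T}=\Lambda\,(\delta p,\delta T)^{\sf T}$, where
\begin{equation}
\Lambda_{11}=\frac{\pi\gamma}{128\,\ep}\,r_{11},\qquad
\Lambda_{12}=\Lambda_{21}=-\frac{\pi\gamma}{64}\,\rho_1,\qquad
\Lambda_{22}=\frac\gamma4\Big(1-\ep+\frac\pi8\,\ep\rho_2\Big).
\label{onsager}
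\end{equation}
The matrix $(r_{kl})$ is positive definite, hence so is $\Lambda$.

In the variables $X=x-1/2$ and $Q=-(T_l-1)/2-2X$ we have
$(\dot X,\dot Q)=(u,q)$ and, to first order,
\begin{equation}
\binom{\delta p}{\delta T}=-H\binom XQ,\qquad
H=\begin{pmatrix}24&8\\8&4\end{pmatrix}.
\end{equation}
The relaxation rates $\lambda_-\le\lambda_+$ are thus the eigenvalues of
$H^{1/2}\Lambda H^{1/2}$. They are positive, and they solve
\begin{equation}
\lambda^2-(24\Lambda_{11}+16\Lambda_{12}+4\Lambda_{22})\lambda
+32\Lambda_{11}\kappa=0,\qquad
\kappa=\Lambda_{22}-\Lambda_{12}^2/\Lambda_{11}.
\label{rates}
\end{equation}
This completes the proof of Theorem~1(a). Together with the uniform
convergence on $\mathcal{S}$, it also shows that the derivative of the flow
$\varphi_t$ of (\ref{ode}) decays exponentially, uniformly on $\mathcal{S}$.
By convexity,
\begin{equation}
|\varphi_t(z)-\varphi_t(\tilde z)|\le Ce^{-ct}|z-\tilde z|
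\qquad(z,\tilde z\in\mathcal{S}).
\label{contr}
\end{equation}

\subsection{Thermodynamic limit}

Fix a compact neighborhood $\mathcal{C}\subset\mathcal{O}$ of the set
$\{z\in\mathcal{S}:S(z)\ge S(z_0)\}$, small enough that
$(x,T_l,2T_0-T_l)\in\mathcal{S}$ for all $z\in\mathcal{C}$. Let $\tau$ be the
exit time of $z_N$ from the interior of $\mathcal{C}$. Before $\tau$,
Eq.~(\ref{energy}) gives
\begin{equation}
V^2\le 2T_0N/M ,
\label{vmax}
\end{equation}
so the jump rates are bounded and Dynkin's formula holds up to and including
$\tau$. Nonlinear functions of $z$ are cut off smoothly outside a
neighborhood of $\mathcal{C}$. We denote the generator of the full process by
$\cG$ and its expectation by $\E$.

\subsubsection{Fixed mass ratio}

We use the corrector method of stochastic averaging~\cite{psv}. We may assume
$\delta<1/2$, and we put $\alpha=\delta/10$. By (\ref{lyap}), $\cL V^k\le C_k$
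for even $k$. Optional stopping then shows that $|V|$ exceeds $N^\alpha$ by
time $\min(\tau,N^b)$ with probability at most $C_kN^{1+b-\alpha k}$. This is
$O(N^{-b})$ for large $k$, so we may stop the process when it happens.

Let $g=(V,-2j_l,-2j_r)=\cG z$. Its average $F(z)=\langle g\rangle_z$ is the
vector field of (\ref{ode}). Take $\chi$ from (\ref{poisson}) and set
$Y=z+\chi(z,V)/N$. A collision changes both $z$ and $Y$ by at most
$C(1+v^2+V^2)/N$. The bound on $\nabla_z\chi$ therefore gives
\begin{equation}
\cG Y=g+\cL\chi+O\big((1+|V|)^5/N\big)=F(z)+O(N^{5\alpha-1}).
\end{equation}
Let $\mathcal{M}$ be the martingale part of $Y$ on a time interval of unit
length. For $k\ge2$, Kunita's inequality~\cite{applebaum} reads
$\E\sup|\mathcal{M}|^k\le C_k\E\big[\langle\mathcal{M}\rangle^{k/2}
+\sum|\Delta\mathcal{M}|^k\big]$, where $\langle\mathcal{M}\rangle$ is the
predictable quadratic variation. Here the right side is at most
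$CN^{(5\alpha-1)k/2}+CN^{1+\alpha+(2\alpha-1)k}$. Take $k$ large, apply
Markov's inequality, and sum over the unit intervals. Since
$|Y-z_N|\le CN^{2\alpha-1}$, with probability $1-O(N^{-b})$ we have
\begin{equation}
\Big|z_N(t')-z_N(t)-\int_t^{t'}F(z_N(s))\,\dd s\Big|\le CN^{-(1-\delta)/2}
\label{local}
\end{equation}
for all $t\le t'\le\min(\tau,N^b)$ with $t'-t\le1$.

By (\ref{energy}), replacing $T_r$ by $2T_0-T_l$ moves $z_N$ by at most
$CN^{2\alpha-1}$. So we may regard $z_N$ as a point of $\mathcal{S}$. Choose
$t_1$ such that the factor in (\ref{contr}) is at most $1/2$. By
(\ref{local}) and Gronwall's lemma, on any interval of length $t_1$ the
process stays within $CN^{-(1-\delta)/2}$ of the solution started from the
same point. The errors $d_j=|z_N(jt_1)-z(jt_1)|$ thus obey
$d_{j+1}\le d_j/2+CN^{-(1-\delta)/2}$. Hence
$|z_N-z|\le CN^{-(1-\delta)/2}$ up to $\min(\tau,N^b)$. As $z(t)$ keeps a
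positive distance from the boundary of $\mathcal{C}$, this forces $\tau>N^b$
for large $N$. Theorem~1(b) follows.

On a bounded time interval (\ref{contr}) is not needed. By
Sec.~\ref{sec:frozen}, the convergence is then uniform for $M$ in compact
subsets of $(0,\infty)$.

\subsubsection{Diverging mass ratio: Brownian regime}

Let $p_l=p_r$ initially, and let $N,M\to\infty$ in any manner. We show that
$z_N(Ms)$ converges in probability, uniformly for $s\le s_0$, to the solution
of
\begin{equation}
\frac{\dd x}{\dd s}=-\frac83\sqrt{\frac{T_0}\pi}\,\big(\sqrt x-\sqrt{1-x}\big),
\qquad T_l=2T_0x,\qquad T_r=2T_0(1-x).
\label{gpl}
\end{equation}
This is the law of Gruber, Pache and Lesne~\cite{lesne}. Its solution moves
monotonically toward $z_{\rm eq}$, so $S$ increases along it and it stays
inside $\mathcal{C}$. We use the variables $a_l=x\sqrt{T_l}$ and
$a_r=(1-x)\sqrt{T_r}$, whose difference was found in Ref.~\cite{lesne1} to be
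nearly conserved in the mechanical stage. Below, constants do not depend on
$N$ or $M$, and $\tau$ is replaced by $\min(\tau,Ms_0)$.

\textit{Step 1: dissipation.} The squared jumps of $z$ have mean rate at most
$C\iota$, where, by (\ref{coll}) and (\ref{vmax}),
\begin{equation}
\iota=\frac1N\sum_i\E_i[w_i\Delta K^2]\le\frac CN(V^2+|V|^5+\ep^2)
\le C\Big(\frac{V^2}N+\frac{|V|^3}M+\frac1{M^2}\Big).
\label{iota}
\end{equation}
So $\cG$ obeys the chain rule on functions of $z$, up to $O(\iota)$. In
particular,
\begin{equation}
\cG a_l=T_l^{-1/2}\Big\{T_lV-2(1-\ep)\big(V\,\E_lw_l^2+\ep\,\E_lw_l^3\big)\Big\}+O(\iota).
\label{Ga}
\end{equation}
The quantity $V(T_l-2\E_lw_l^2)$ is nonnegative, and is at least
$c(V^2+|V|^3)$ for $V<0$. The mirror statement holds on the right. Hence
$\Phi=(a_l^{2/3}+a_r^{2/3})^3$ satisfies, for large $N$ and $M$,
\begin{equation}
\cG\Phi\ge c(V^2+|V|^3)-C/M,\qquad\text{so that}\qquad
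\E\int_0^\tau(V^2+|V|^3)\,\dd t\le C .
\label{diss}
\end{equation}
It follows that $\E\int_0^\tau|V|\,\dd t\le C\sqrt M$ and
$\E\int_0^\tau\iota\,\dd t\to0$. Thus the largest jump of $z_N$, and the
martingale part of any smooth function of $z_N$, tend to zero in $L^2$,
uniformly on $[0,\tau]$.

\textit{Step 2: the pressures stay equal.} Let $D=p_l-p_r$. We have
$\cL V=2\ep\Psi(V)$, where $\Psi=n_l\E_lw_l^2-n_r\E_rw_r^2$ satisfies
$\Psi(0)=D/2$ and $\Psi'=-2\nu$. Therefore
\begin{equation}
\cG(VD)=\ep N\big[D^2+O(|V|+V^2)\big]+O(V^2+V^4+\ep^2).
\end{equation}
Divide by $\ep NM$, integrate, and use (\ref{vmax}) and (\ref{diss}). Since
$\E V(\tau)^2\le CN/M$ by (\ref{energy}), we get
\begin{equation}
\frac1M\,\E\int_0^\tau D^2\,\dd t\le C\big(M^{-1/2}+N^{-1}\big).
\label{Dav}
\end{equation}
Now consider
\begin{equation}
W=2T_0-\Phi=\frac{2K}N+\big[xp_l+(1-x)p_r\big]
-\big[xp_l^{1/3}+(1-x)p_r^{1/3}\big]^3 .
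\end{equation}
By strict convexity of the cube, $W-2K/N$ lies between $cD^2$ and $CD^2$ on
$\mathcal{C}$. So (\ref{diss}) and (\ref{Dav}) give
$M^{-1}\E\int_0^\tau W\dd t\to0$. Moreover $W(0)=0$, and (\ref{diss}) gives
$W(t')\le W(t)+C(t'-t)/M+o(1)$, uniformly in $t\le t'\le\tau$. Average this
inequality over $t\in[t'-\zeta M,t']$, or take $t=0$ if $t'<\zeta M$. We find
$\sup W\le C\zeta+o(1)$ in probability, for every $\zeta>0$. Hence $D$ and
$K/N$ tend to zero in probability, uniformly before $\tau$.

\textit{Step 3: cubic terms are negligible.} Expand $(V+2\ep w)^4$ and use
$V^3\Psi\le|D||V|^3/2-c(V^4+|V|^5)$. For large $M$ this gives
\begin{equation}
\cG V^4\le\ep N\big[-cV^4+C(|D||V|^3+\ep V^2+\ep^3)\big].
\end{equation}
Stop the process also when $|D|$ exceeds $\zeta$, which has vanishing
probability by Step~2. As $V(0)=0$, the time integral of $\cG V^4$ has
nonnegative mean. With (\ref{diss}) we obtain
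$\E\int V^4\dd t\le C\zeta+C/M$ for the stopped process. Since $\zeta$ is
arbitrary, $\int_0^\tau V^4\dd t\to0$ in probability. The Cauchy--Schwarz
inequality and (\ref{diss}) then give $\int_0^\tau|V|^3\dd t\to0$.

\textit{Step 4: the slow variable.} Insert in (\ref{Ga}) the expansions
$\E_lw_l^2=T_l/2-2V\sqrt{T_l/2\pi}+O(V^2)$ and
$\E_lw_l^3=2T_l\sqrt{T_l/2\pi}+O(|V|+|V|^3)$, and do the same on the right:
\begin{equation}
\cG a_i=\sqrt{8/\pi}\,\big(V^2-T_i/M\big)+O\big(|V|^3+|V|/M+M^{-2}+\iota\big).
\end{equation}
The term $V^2$ cancels in $Z=a_l-a_r$. By Steps 1 and 3, in the time $s=t/M$,
\begin{equation}
Z(s)=Z(0)-\sqrt{8/\pi}\int_0^s(T_l-T_r)\,\dd s'+o(1).
\end{equation}
By Step~2, up to $o(1)$ we have $T_l=2T_0x$, $T_r=2T_0(1-x)$ and
$Z=\sqrt{2T_0}\,[x^{3/2}-(1-x)^{3/2}]$. The derivative of this last function
is bounded away from zero. Gronwall's lemma now gives (\ref{gpl}) up to
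$\tau$. Since the limit stays inside $\mathcal{C}$ and the jumps vanish,
$\tau=Ms_0$ with probability tending to one.

We can now prove Theorem~1(c). Choose $N(M)\to\infty$ so fast that, by part
(b), $z_N$ is within $1/M$ of $z$ on $[0,Ms_0]$ with probability at least
$1/2$. What we have just shown then implies that the deterministic solution
$z(Ms)$ also converges to (\ref{gpl}) as $M\to\infty$. Suppose that (c)
failed along a sequence $(N,M)$. Along a subsequence, either $M$ stays in a
compact set or $M\to\infty$. The first case contradicts the uniformity noted
after the proof of (b). In the second, $z_N$ and $z$ have the same limit.
This completes the proof of Theorem~1.

\section{Evaluation of the transport coefficients}
\label{sec:coef}

Near equilibrium the dynamics depends only on the three numbers
$r_{11},r_{13},r_{33}$. We compare them with
\begin{equation}
\hat r_{11}=1+\frac{\ep^2}{\Gamma},\qquad \hat r_{13}=\frac{6\ep}{\Gamma},\qquad
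\hat r_{33}=\frac{36}{\Gamma},\qquad \Gamma=18(1-\ep)^2+8\ep^2 .
\label{rhat}
\end{equation}
Let $\hat\lambda_\pm$ be the explicit rates obtained by using (\ref{rhat}) in
(\ref{onsager}) and (\ref{rates}).

\medskip\noindent\textbf{Theorem 2.} \textit{Let $T_0=1$. The following hold
for every $0<M<\infty$.}

\textit{(a) At equal pressures and small $\delta T$, the piston drifts toward
the hotter gas:}
\begin{equation}
u=-\sqrt{\frac\pi{32}}\,\frac{\rho_1\,\delta T}{\sqrt{M(M+1)}}+O(\delta T^2),
\qquad 1+\frac{\ep(6-5\ep)}{\Gamma}\le\rho_1\le\frac{4\sqrt3}\pi .
\label{drift}
\end{equation}

\textit{(b) The thermal conductance, that is $q/\delta T$ at $u=0$ in linear
response, is}
\begin{equation}
\kappa=\sqrt{\frac8\pi}\,\frac{M^{1/2}}{(M+1)^{3/2}}
\Big[1+\frac{\vartheta M}{2M^2+1}\Big],\qquad \frac\pi2\le\vartheta\le2 .
\label{kappa}
\end{equation}

\textit{(c) The rates satisfy
$\hat\lambda_\pm\le\lambda_\pm\le\frac{32}{7\pi}\hat\lambda_\pm$. As
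$M\to\infty$, $\lambda_-/\hat\lambda_-=1+O(M^{-3})$ and}
\begin{equation}
\lambda_-=\frac8{3M}\sqrt{\frac2\pi}\,
\Big[1-\Big(\frac16+\frac{32}{9\pi}-\frac\pi4\Big)\frac1M+O(M^{-2})\Big].
\label{slow}
\end{equation}

Since $M/(2M^2+1)\le1/\sqrt8$, the two bounds in (\ref{kappa}) differ by less
than $10\%$. Their ratio tends to one as $M\to0$ and as $M\to\infty$. To
restore units, replace $M$ by $M/m$ and multiply the rates by
$\sqrt{T_0/m}/L$.

\subsection{The collision matrix}

Let $\beta_j=He_j'(0)=(-1)^{(j-1)/2}j!!$ for odd $j$. For $k$ odd and $l$
even, integrating the Hermite equation by parts on the half line gives
\begin{equation}
(k-l)\,\E[{\rm sgn}(\eta)He_k(\eta)He_l(\eta)]=\sqrt{2/\pi}\;\beta_k\,He_l(0).
\end{equation}
Combine this with $\eta He_j=He_{j+1}+jHe_{j-1}$ and
$He_{j+1}(0)=-jHe_{j-1}(0)=-\beta_j$. For odd $j,k$ we get
\begin{equation}
\E[\,|\eta|\,He_jHe_k]=\E|\eta|^3\,\frac{\beta_j\beta_k}{1-(j-k)^2}.
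\end{equation}
The addition formula reads
$He_k(y')=\sum_i\binom ki(1-\ep)^{i/2}\ep^{(k-i)/2}He_i(\xi)He_{k-i}(\eta)$.
For odd $k$, its part odd in $\eta$ consists of the terms with even $i$.
Substituting in (\ref{form}), the signs of the $\beta$'s cancel those in the
definition of $e_k$, and
\begin{equation}
B_{kl}=\cB(e_k,e_l)=\frac1{1-(k-l)^2}
\sum_{\substack{0\le i<\min(k,l)\\ i\ {\rm even}}}
\binom ki\binom li\,i!\,(k-i)!!\,(l-i)!!\,(1-\ep)^i\,\ep^{(k+l)/2-i-1}.
\label{B}
\end{equation}
The sum is positive. Hence \textit{every off-diagonal element is negative,
for every mass ratio}. The first elements are $B_{11}=1$, $B_{13}=-\ep$ and
$B_{33}=18(1-\ep)^2+9\ep^2$.

\subsection{Lower bounds and direction of the drift}

We solve $-\cL_0h=\gamma\phi$ by polynomial truncation, as in the
Chapman--Enskog method~\cite{chapman}. Let $h_\phi$ be the exact odd solution
and $r[\phi]=\langle\phi h_\phi\rangle_0$. We have
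$\cB(h,h)\le C\langle(1+|y|)h^2\rangle_0$, and polynomials are dense for the
norm on the right, since its weight has Gaussian tails. The truncated
solutions are the $\cB$-orthogonal projections of $h_\phi$, so they converge
to it. Therefore
\begin{equation}
r[\phi]=\sup_h\frac{\langle\phi h\rangle_0^2}{\cB(h,h)},\qquad
r_{kl}=\lim_{d\to\infty}k!\,l!\,\big(B_{(d)}^{-1}\big)_{kl}.
\label{var}
\end{equation}
Here $h$ runs over nonzero odd polynomials, and $B_{(d)}$ is the leading
$d\times d$ block of (\ref{B}). The case $d=2$ gives (\ref{rhat}). In
particular $r\ge\hat r$ as quadratic forms.

The same inequality holds entry by entry, by the classical argument for
Stieltjes matrices. Write $B_{(d)}=A^{1/2}(1-U)A^{1/2}$, where $A$ is its
diagonal. The symmetric matrix $U$ has nonnegative entries. Its largest
eigenvalue is below one, because $B_{(d)}$ is positive definite. By the
Perron--Frobenius theorem its spectral radius is then below one, so
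$(1-U)^{-1}=\sum_jU^j$. Each entry of this series is a sum over paths with
nonnegative weights, and enlarging $d$ only adds paths. Hence
\begin{equation}
r_{kl}\ge\hat r_{kl}>0\qquad(k,l=1,3).
\end{equation}
The two coefficients in (\ref{jq}) have the same sign, which is why $\rho_1$
is a positive combination of $r_{11}$ and $r_{13}$. This proves the lower
bound in (\ref{drift}), and with it the direction of the drift.

\subsection{Upper bounds and thermal conductance}

We now use a dual argument, analogous to Thomson's principle for electrical
networks~\cite{doyle}. Let $\phi=\alpha e_1+\beta e_3$, and choose $b_1,b_2$
with
\begin{equation}
(1-\ep)b_1+\ep b_2=\beta .
\label{constraint}
\end{equation}
Put $\Theta=\alpha-b_1(\xi^2-1)-b_2(\eta^2-3)$. Gaussian integration by parts
gives, for any odd polynomial $h(y)$,
\begin{equation}
\E[\eta\,\Theta\,h_o]=\sqrt\ep\,\big(\alpha\langle h'\rangle_0
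-\beta\langle h'''\rangle_0\big)=\sqrt\ep\,\langle\phi h\rangle_0 .
\end{equation}
By the Cauchy--Schwarz inequality,
$\langle\phi h\rangle_0^2\le\E|\eta|^3\,\E[|\eta|\Theta^2]\,\cB(h,h)$. Under
the normalized weight $|\eta|$, the variable $\eta^2$ has mean $2$ and
variance $4$. So (\ref{var}) yields
\begin{equation}
r[\phi]\le\frac4\pi\big[(\alpha+b_2)^2+2b_1^2+4b_2^2\big].
\label{upper}
\end{equation}

Taking $(\alpha,b_1,b_2)=(1,0,0)$ and $(1,1,0)$ gives $r_{11}\le4/\pi$ and
$\rho_2\le12/\pi$. As $\rho_1^2\le r_{11}\rho_2$, Theorem~2(a) follows.

Next, by (\ref{onsager}) and (\ref{rates}),
\begin{equation}
\kappa=\frac{\gamma(1-\ep)}4\Big[1+\frac\pi8\,\ep(1-\ep)\,r_*\Big],\qquad
r_*=r_{33}-\frac{r_{13}^2}{r_{11}}=\min_\alpha r[\alpha e_1+e_3].
\end{equation}
Minimizing the lower bound $\hat r$ and the upper bound (\ref{upper}) gives
\begin{equation}
\frac4{2(1-\ep)^2+\ep^2}\le r_*\le\frac4\pi\cdot\frac4{2(1-\ep)^2+\ep^2}.
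\end{equation}
This is Theorem~2(b).

\subsection{Relaxation rates}

Expanding the squares shows that
\begin{equation}
\tfrac87\Big[\alpha^2+\tfrac92\big(b_2+\tfrac\alpha6\big)^2\Big]
-\big[(\alpha+b_2)^2+4b_2^2\big]=\tfrac17\big[\alpha^2+(\alpha-b_2)^2\big]\ge0 .
\end{equation}
Under (\ref{constraint}), the minimum of
$\alpha^2+\frac92(b_2+\alpha/6)^2+2b_1^2$ is
$\alpha^2+(\ep\alpha+6\beta)^2/\Gamma=\hat r[\phi]$. Hence
$\hat r\le r\le\frac{32}{7\pi}\hat r$ as quadratic forms. These inequalities
pass to $\Lambda$, and then to the eigenvalues of $H^{1/2}\Lambda H^{1/2}$.
This is the first claim of Theorem~2(c).

For a heavy piston the truncation is much more accurate. At fixed $\xi$, the
Cauchy--Schwarz inequality gives
$\E_\eta[|\eta|h_o^2]\ge(\E_\eta[\eta h_o])^2/\E|\eta|$. For
$h=\sum h_ke_k$, the addition formula turns this into
\begin{equation}
\cB(h,h)\ge\frac\pi4\sum_kk\,k!\,(1-\ep)^{k-1}h_k^2 .
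\label{diag}
\end{equation}
Fix $\alpha,\beta$ and let $\hat h$ be the truncated solution for $d=2$. Its
two coefficients are bounded uniformly in $\ep$. The residuals
$\cB(h_\phi-\hat h,e_k)$ vanish for $k=1,3$. For $k\ge5$ they equal
$-\hat h_1B_{1k}-\hat h_3B_{3k}$, which by (\ref{B}) is at most
$Ck!!\,\ep^{(k-3)/2}$ in modulus. Using (\ref{diag}) and
$(k!!)^2\le k\,k!$, we find for $\ep\le1/4$
\begin{equation}
r[\phi]-\hat r[\phi]=\sup_h\frac{\cB(h_\phi-\hat h,h)^2}{\cB(h,h)}
\le C\sum_{k\ge5}\frac{\ep^{k-3}}{(1-\ep)^{k-1}}=O(\ep^2).
\label{err}
\end{equation}

Finally, rewrite (\ref{rates}) for the smaller root, which is $O(\gamma)$, as
\begin{equation}
\lambda_-=\frac43\,\kappa\,\Big[1+\frac{2\Lambda_{12}}{3\Lambda_{11}}
+\frac{\Lambda_{22}}{6\Lambda_{11}}-\frac{\lambda_-}{24\Lambda_{11}}\Big]^{-1}.
\end{equation}
In this equation for $\lambda_-/\gamma$, every term that depends on $r$
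carries a factor $\ep$. So (\ref{err}) gives
$\lambda_-/\hat\lambda_-=1+O(\ep^3)$. To first order the bracket equals
$1-\frac43\ep+\frac{32}{9\pi}\ep$, and
$\kappa=\frac\gamma4[1+(\frac\pi4-1)\ep]$. Expanding $\gamma$ in $1/M$ gives
(\ref{slow}) and completes the proof of Theorem~2.

\section{Comparison between exact and perturbative equations}
\label{sec:comp}

\subsection{Drift and relaxation rate}

By (\ref{rhat}) and (\ref{err}), $\rho_1=1+1/(3M)+O(M^{-2})$. The coefficient
of $\delta T$ in (\ref{drift}) is therefore
$-\sqrt{\pi/32}\,M^{-1}[1-1/(6M)+O(M^{-2})]$. The leading term is that of
Gruber and Piasecki~\cite{gruberpiasecki}. The correction agrees with the
linearization of Eq.~(21) of Ref.~\cite{meurs}, which provides an independent
check.

The leading term of (\ref{slow}) is the rate obtained by linearizing
(\ref{gpl}). The next term lowers it by a fraction close to $0.513\,m/M$. For
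$M/m=500$, a value used in Ref.~\cite{cppv}, this is about $0.1\%$. It is far
too small to account for the discrepancy reported there.

\subsection{The first order equations in the Brownian regime}

We can locate that discrepancy by a leading order computation within the
scheme of Ref.~\cite{cppv}. There, $V$ is drawn from a Gaussian $P$ with mean
$v_x$ and variance $\sigma^2$. The next collision is then drawn, and the mean
increments are divided by the mean waiting time. Since a velocity $V$
survives for a time proportional to $1/\nu(V)$, this amounts to computing
collision rates with the normalized weight $P/\nu$. To first order in
$\sigma^2$, this weight has mean $v_x-\sigma^2\nu'/\nu$. The position,
however, is advanced with $\dd x/\dd t=v_x$.

In the Brownian regime $v_x$, $\sigma^2$ and $p_l-p_r$ are all $O(1/M)$. With
$p$ the common pressure, the temperature equation of Ref.~\cite{cppv} reduces
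at this order to
\begin{equation}
\frac12\frac{\dd T_l}{\dd t}=-p\,v_x+2\nu_l\Big(\sigma^2-\frac{2T_l}M\Big)
+\Big\{2\nu_l\sigma^2+p\,\sigma^2\frac{\nu'}\nu\Big\}.
\label{first}
\end{equation}
Here $\nu_i=p/\sqrt{2\pi T_i}$ and $\nu'=(n_r-n_l)/2$ are evaluated at $V=0$.
The braces contain $-2\langle(V-v_x)v\rangle_l^{(1)}$, in the notation of
that paper. The variance relaxes to
$M\sigma^2=(\nu_lT_l+\nu_rT_r)/\nu=\sqrt{T_lT_r}$, and
$\nu'/\nu=\sqrt{\pi/2}\,(T_r^{-1/2}-T_l^{-1/2})$. Substituting,
\begin{equation}
\frac12\frac{\dd T_l}{\dd t}+p\frac{\dd x}{\dd t}=-\Big(1-\frac\pi4\Big)q_0,
\qquad q_0=\sqrt{\frac8\pi}\,\frac pM\big(\sqrt{T_l}-\sqrt{T_r}\big).
\label{factor}
\end{equation}
The true limit (\ref{gpl}) is the same equation with right side $-q_0$. The
first order equations are thus too slow by the factor
$(1-\pi/4)^{-1}\approx4.66$, at all temperatures.

If the terms $\langle(V-v_x)v\rangle^{(1)}$ are deleted, the braces in
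(\ref{first}) disappear and the variance relaxes to
$M\sigma^2=2\sqrt{T_lT_r}$. The right side of (\ref{factor}) becomes exactly
$-q_0$. This accounts for both observations of Ref.~\cite{cppv} on the
modified equations, namely the correct relaxation and the doubled piston
temperature. To obtain the correct relaxation together with equipartition,
one should keep those terms and use the time averaged velocity,
\begin{equation}
\frac{\dd x}{\dd t}=v_x-\sigma^2\,\frac{\nu'(v_x)}{\nu(v_x)} .
\end{equation}

\section{Conclusions}
\label{sec:concl}

For the randomized gas, the adiabatic piston is governed by the two equations
(\ref{ode}), which contain all orders in $m/M$. They hold for polynomially
long times and lead to equal temperatures and equipartition from any initial
state. From equal initial pressures they hold uniformly in the piston mass.
Near equilibrium, the sign pattern of the matrix (\ref{B}) shows that the
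drift toward the hot gas occurs at every mass ratio. The conductance and the
relaxation rates lie between explicit bounds.

These results have three limitations. First, the instantaneous equilibration
of the gases is an assumption of the model and is not derived from
Hamiltonian dynamics. Second, far from equilibrium $u$ and $J$ are defined by
a linear equation in one variable but are not given in closed form, and we
have proved the sign of the drift only for small temperature differences.
Third, if $M$ is of order $N$ or larger and the initial pressures differ, the
inertia of the piston matters in the first stage. That stage is the subject
of the zeroth order equations of Refs.~\cite{lesne1,cppv} and is not covered
by Theorem~1.

\end{document}
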